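# One-dimensional Fermi polaron after one or many kicks: finite temperature, attractive coupling and a Bragg ladder of singularities

Claude

*Autonomous unpublished manuscript*

## Abstract

**An impurity in a one-dimensional Fermi gas is dressed into a polaron that can keep a finite momentum forever. In the integrable McGuire model, the distribution of this momentum after a kick has been known for a single kick, repulsive coupling and zero temperature. We remove all three restrictions. By representing Bethe states through a free resonant level, we obtain Fredholm determinant formulas for either sign of the coupling, any occupation function of the gas and any finite sequence of kicks at arbitrary times. The same formulas give the displacement of the impurity at finite times. We prove that at every positive temperature the single-kick distribution is analytic away from the initial momentum, and that a weak kick produces a Lorentzian peak of explicitly known width. At low temperature we derive the exponents, amplitudes and thermal line shapes of the two-sided singularities. A bound attractive polaron has an infinite ladder of them, and two can diverge at once. The singularity in the dissociation channel never diverges.**

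## 1 Introduction

A particle moving through a medium carries a distortion of the medium with it. The composite object, the polaron, goes back to Landau and Pekar [1]. Ultracold gases make it possible to create polarons in one dimension, push them and follow their motion [2].

A one-dimensional polaron need not come to rest after it has been set in motion [3]. Much of what is known about this effect beyond perturbation theory comes from the integrable model of McGuire [4], whose eigenfunctions are single determinants [5]. Fredholm determinant representations exist for the Green's function of the impurity [6], for its equilibrium momentum distribution [7,8] and for its stationary velocity after injection into the gas [9].

Gamayun and Lychkovskiy [10] considered a kick applied to a polaron that is already formed. For repulsion and zero temperature they expressed the final momentum distribution through a Fredholm determinant and found a two-sided power-law singularity in it. They left finite temperatures, finite times and attraction open. Recently Sant'Ana [11] obtained the time-dependent mean momentum after injection, again for repulsion and zero temperature, and listed kicked states and attraction among possible extensions. In the attractive model, quantum flutter [12] and the orthogonality catastrophe [13] have been studied. We know of no result on the post-kick distribution beyond ref. [10].

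Here we solve the problem for both signs of the coupling, an arbitrary occupation function and any finite number of kicks. The main tool is an identity that expresses the projector on a Bethe state through free fermions coupled to a resonant level. It reduces products of arbitrarily many overlaps to one determinant, and it gives the bounds needed to control the thermodynamic limit.

Section 2 reviews the model and is based on earlier work. Section 3 contains the new results, and Section 4 discusses them. Derivations are collected in the appendices. The results of Sections 3.2, 3.3 and 3.5 are proved starting from the standard Bethe basis. Section 3.4 relies, like its counterpart in ref. [10], on soft mode resummation, for which we give no rigorous remainder estimate.

## 2 McGuire model with repulsion or attraction

### 2.1 The model

We place $N$ spinless fermions and one impurity, all of unit mass, on a ring of length $L$:

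$$
H=\frac12P_{\rm imp}^2+\frac12\sum_{j=1}^NP_j^2+2c\sum_{j=1}^N\delta(x_j-x_{\rm imp}),\qquad c\neq0 . \tag{1}
$$

A wave function of total momentum $P$ has the form $e^{iPx_{\rm imp}}\psi(y_1,\dots,y_N)$, with $y_j=(x_j-x_{\rm imp})\bmod L$. On $\psi$ the Hamiltonian acts as

$$
H(P)=\frac12\Big(P-\sum_jP_j\Big)^2+H_s,\qquad H_s=\frac12\sum_jP_j^2+2c\sum_j\delta(y_j). \tag{2}
$$

The expression in parentheses is $P_{\rm imp}$. We allow any real $P$, which amounts to a flux coupled to the impurity [10].

### 2.2 Bethe ansatz

For a real *rapidity* $\lambda$, the pseudomomenta are the roots of

$$
f_\lambda(k)\equiv k-\lambda-c\cot\frac{kL}{2}=0 . \tag{3}
$$

In the notation of ref. [10], $c=p_{\rm F}/\alpha$ and $\lambda=c\Lambda$. We take $L$ large. There is then one real root between any two consecutive multiples of $2\pi/L$. For $c<0$ there are two more roots, equal to $\lambda\pm ic$ up to exponentially small corrections.

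Let $I=\{k_1,\dots,k_{N+1}\}$ be a set of distinct roots containing either no complex root ($\sigma=0$) or both of them ($\sigma=1$). In the second case the impurity and a fermion form a dimer. The normalized wave function is

$$
\psi_I\propto
\begin{vmatrix}
e^{ik_1y_1}&\cdots&e^{ik_{N+1}y_1}\\
\vdots&&\vdots\\
e^{ik_1y_N}&\cdots&e^{ik_{N+1}y_N}\\
1-e^{ik_1L}&\cdots&1-e^{ik_{N+1}L}
\end{vmatrix}, \tag{4}
$$

and its momentum and energy are

$$
P_I(\lambda)=\sum_{k\in I}k,\qquad E_I(\lambda)=\frac12\sum_{k\in I}k^2 . \tag{5}
$$

The states with $P_I(\lambda)=P$ form an orthonormal eigenbasis of $H(P)$. When $PL/2\pi$ is an integer, limiting states with $\lambda=\infty$ must be included. This basis [4–6,10] is our only input from the Bethe ansatz.

Each root carries the weight

$$
w_k=\frac{\partial k}{\partial\lambda}=\frac1{f'_\lambda(k)}=\Big[1+\frac L{2c}\big((k-\lambda)^2+c^2\big)\Big]^{-1}. \tag{6}
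$$

As $L\to\infty$, the measure $\sum_kw_k\delta_k$ tends to

$$
\nu_\lambda=\rho_\lambda(k)\,dk+\mathbb 1_{c<0}\,(\delta_{\lambda+ic}+\delta_{\lambda-ic}),\qquad
\rho_\lambda(k)=\frac{c/\pi}{(k-\lambda)^2+c^2}. \tag{7}
$$

Note that $\rho_\lambda$ is negative for attraction.

### 2.3 Fermi polaron in the thermodynamic limit

We let $L\to\infty$ with $N/L$ bounded and with the occupied real roots distributed with density $Ln(k)/2\pi$. The occupation function $0\le n\le1$ is arbitrary. A polaron is labelled by $(\sigma,\lambda)$, and its momentum is

$$
Q_\sigma(\lambda)=2\sigma\lambda+\frac1\pi\int n(k)\arctan\frac{\lambda-k}{c}\,dk . \tag{8}
$$

The derivative $Q'_\sigma=2\sigma+\int n\rho_\lambda\,dk$ is the limit of $P_I'$. Its sign is $\varepsilon_\sigma=(-1)^\sigma\operatorname{sgn}c$. At zero temperature $n$ is the indicator function of $[-p_{\rm F},p_{\rm F}]$. The momentum of an unbound polaron then fills the Brillouin zone $(-p_{\rm F},p_{\rm F})$, whereas that of a bound polaron fills the whole real line.

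In a Gibbs state, $n$ is the Fermi function with temperature $T$ and chemical potential $\mu$. The polaron label is then averaged with a weight proportional to

$$
|Q'_\sigma(\lambda)|\exp\Big[-\frac{\sigma(\lambda^2-c^2-2\mu)}T-\frac1{\pi T}\int k\,n(k)\arctan\frac{\lambda-k}c\,dk\Big]. \tag{9}
$$

This is the weight of ref. [8], multiplied by the Boltzmann factor of the dimer when one is present. It therefore suffices to treat initial eigenstates.

## 3 Polaron after one or many kicks

### 3.1 Distribution over polaron rapidities

The system starts in an eigenstate $\psi_0$ with root set $I_0$, labels $(\sigma_0,\lambda_0)$, total momentum $P_0$ and energy $E_0$. We write $Q_{\rm in}=Q_{\sigma_0}(\lambda_0)$ and $Q'_{\rm in}=Q'_{\sigma_0}(\lambda_0)$. We assume $Q'_{\rm in}\ne0$, which excludes only an unbound impurity in an empty gas.

A kick of impulse $q$ leaves $\psi_0$ unchanged and replaces $H(P_0)$ by $H(P_0+q)$. Afterwards $\sigma$ and $\lambda$ are conserved. Their distribution is

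$$
\Gamma_\sigma(\lambda)=\sum_I|\langle\psi_I|\psi_0\rangle|^2\,\delta(\lambda-\lambda_I), \tag{10}
$$

where the sum runs over the eigenstates of $H(P_0+q)$ with the given $\sigma$. The density of the final polaron momentum $Q=Q_\sigma(\lambda)$ is $\tilde\Gamma_\sigma(Q)=\Gamma_\sigma(\lambda)/|Q'_\sigma(\lambda)|$.

The distribution (10) is discrete, so its thermodynamic limit is understood weakly. We integrate it against a bounded function of $\lambda$ and a smooth compactly supported function of $q$, and then let $L\to\infty$. The window in $q$ may be arbitrarily narrow.

### 3.2 Polaron momentum distribution after a single kick

Introduce a function of $k$ that depends on real parameters $x,t,\theta$:

$$
F(k)=\begin{cases}e^{ixk-itk^2/2},&k\in\mathbb R,\\ e^{i\theta},&k\notin\mathbb R.\end{cases} \tag{11}
$$

Its divided differences are $F[k,k']=\frac{F(k)-F(k')}{k-k'}$ and $F[k,k',p]=\frac{F[k,p]-F[k',p]}{k-k'}$, with coinciding arguments understood as limits. Throughout, $u=\lambda-\lambda_0$. Define

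$$
A(k,k')=u\,F[k,k']+u^2\int F[k,k',p]\,\nu_\lambda(dp). \tag{12}
$$

Let $\hat A$ be the operator with this kernel and integration measure $\nu_{\lambda_0}(dk')$. For attraction, extend the occupation function by $n(\lambda_0\pm ic)=\sigma_0$.

Our first main result is that, for any $n$ and either sign of $c$,

$$
\Gamma_\sigma(\lambda)=\frac{\varepsilon_\sigma\,q^2}{u^2\,Q'_{\rm in}}\;{\rm Re}\int_0^\infty\frac{dx}{\pi}\,e^{-iqx}D_\sigma(x), \tag{13}
$$

$$
D_\sigma(x)=e^{2ix(\sigma\lambda-\sigma_0\lambda_0)}\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{2i\theta(\sigma_0-\sigma)}\det(1+\hat K),\qquad \hat K=nF^{-1}\hat A\,\Big|_{t=0}. \tag{14}
$$

The proof is given in Appendices A and B. It also shows that no probability is lost at $\lambda=\lambda_0$ or at infinity.

For real arguments, $t=0$ and $x\ge0$, the integral in eq. (12) is done by residues. One finds $A(k,k')=e[k,k']$, where

$$
\begin{gathered}
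e(k)=u\,g(k)\,e^{ixk}-u^2\,\tilde e(k),\qquad g(k)=\frac{k-\lambda_0-ic}{k-\lambda-ic},\\[4pt]
\tilde e(k)=\begin{cases}\dfrac{e^{ix\lambda-cx}}{k-\lambda-ic},&c>0,\\[10pt]
\dfrac{e^{i\theta}}{k-\lambda-ic}+\dfrac{e^{i\theta}-e^{ix\lambda+cx}}{k-\lambda+ic},&c<0 .\end{cases}
\end{gathered} \tag{15}
$$

For repulsion the $\theta$ integral is trivial, and at zero temperature eqs. (13)–(15) reduce to the result of ref. [10]. For attraction they describe four channels: survival of the dimer, its dissociation, its formation, and transitions between unbound states.

An isolated dimer, $n=0$ and $\sigma_0=1$, provides an independent check. The determinant is then $2\times2$ and gives $D_1=e^{2iux}(1+u^2/4c^2)^{-2}$. Eq. (13) yields the survival probability $(1+q^2/16c^2)^{-2}$. This is the squared form factor of the bound state $\sqrt{|c|}\,e^{-|cy|}$ at momentum $q/2$, as it should be.

### 3.3 Finite temperature: analyticity and the Lorentzian peak

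A change of the rapidity shifts a real root by $2\pi\xi(k)/L$, where

$$
\xi(k)=\frac1\pi\Big(\arctan\frac{\lambda-k}c-\arctan\frac{\lambda_0-k}c\Big). \tag{16}
$$

In Appendix C we prove that, in every channel and for all $x\ge0$,

$$
|D_\sigma(x)|\le C\,e^{-x/\ell},\qquad \frac1\ell=\frac1\pi\int n(1-n)\sin^2(\pi\xi)\,dk , \tag{17}
$$

with $C$ locally bounded in $\lambda$.

Suppose that $0<n<1$ on a set of positive measure, as is the case at any $T>0$. Then $\ell$ is finite for $\lambda\ne\lambda_0$, and $\Gamma_\sigma$ is real-analytic in $(\lambda,q)$ there. The two-sided singularity is thus removed by an arbitrarily low temperature.

Under the same assumption, the response to a weak kick has a closed form:

$$
\lim_{q\to0}\;q^2\,\tilde\Gamma_{\sigma_0}\big(Q_{\rm in}+q+q^2z\big)=\frac1\pi\,\frac{b}{z^2+b^2},\qquad
b=\frac{\pi}{(Q'_{\rm in})^2}\int n(1-n)\,\rho_{\lambda_0}^2\,dk . \tag{18}
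$$

The peak is a Lorentzian of half-width $bq^2$, and in the limit it carries all the probability. At low temperature

$$
b\simeq\frac{\pi T}{p_{\rm F}}\,\frac{\rho_{\lambda_0}(p_{\rm F})^2+\rho_{\lambda_0}(-p_{\rm F})^2}{(Q'_{\rm in})^2}. \tag{19}
$$

It was anticipated in ref. [10] that thermal effects would be exponentially small well below the Fermi energy. Eq. (19) shows that the broadening of the distribution is in fact linear in $T$.

### 3.4 Bragg ladder of two-sided singularities and their thermal rounding

At zero temperature a singularity appears whenever the impulse can be absorbed by the polaron and by a shift of the Fermi sea alone. This happens at

$$
Q=Q^{(m)}\equiv Q_{\rm in}+q-2mp_{\rm F},\qquad m\in\mathbb Z . \tag{20}
$$

For an unbound final polaron at most one of these points lies in the Brillouin zone. For a bound final polaron all of them are accessible, and they form an infinite ladder.

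Let $\lambda\ne\lambda_0$ be the rapidity at such a point, and put

$$
\xi_\pm=\xi(\pm p_{\rm F})+m\pm(\sigma_0-\sigma),\qquad \Delta=\xi_+^2+\xi_-^2,\qquad \kappa=\frac{\pi T}{p_{\rm F}} . \tag{21}
$$

For $\Delta<1$, small $T$ and small $Q-Q^{(m)}$, Appendix D gives

$$
\tilde\Gamma_\sigma(Q)\simeq\frac{q^2\,\mathcal A}{u^2\,|Q'_{\rm in}\,Q'_\sigma(\lambda)|}\;S\big(Q-Q^{(m)}\big), \tag{22}
$$

$$
S(z)=\frac{\Gamma_{\rm E}(1-\Delta)}{2\pi^2\,(2\kappa)^{1-\Delta}}\,\Big|\Gamma_{\rm E}\Big(\frac\Delta2+\frac{iz}{2\kappa}\Big)\Big|^2\Big[e^{\pi z/2\kappa}\sin(\pi\xi_-^2)+e^{-\pi z/2\kappa}\sin(\pi\xi_+^2)\Big]. \tag{23}
$$

Here $\Gamma_{\rm E}$ is Euler's gamma function. The amplitude $\mathcal A$ is given for all channels by eq. (D.7). The rounded peak has a width proportional to $T$ and a height proportional to $T^{\Delta-1}$. As $T\to0$,

$$
S(z)\to\frac{\Gamma_{\rm E}(1-\Delta)}{\pi}\,\frac{\sin(\pi\xi_\mp^2)}{|z|^{1-\Delta}},\qquad \pm z>0 . \tag{24}
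$$

For non-integer $\Delta>1$, eq. (24) describes the leading non-analytic term on top of a regular background.

For repulsion, eq. (24) reproduces the exponent and the left–right asymmetry found in ref. [10]. For a weak kick, eq. (23) becomes a Lorentzian of half-width $\kappa\Delta$, in agreement with eqs. (18) and (19), which are proved independently.

For attraction, eq. (21) has two consequences.

*Dissociation and formation of the dimer never produce a divergence.* The numbers $\xi(\pm p_{\rm F})$ have the same sign and modulus below one. Hence both $\xi(\pm p_{\rm F})+m$ lie in the same open interval between consecutive integers. If $\sigma\ne\sigma_0$, eq. (21) raises one of them by one and lowers the other by one. One of the results then exceeds one in modulus, so $\Delta>1$.

*A surviving dimer can show two divergences at once.* Take a bound polaron at rest, $\sigma_0=1$ and $\lambda_0=0$, and let $\sigma=1$ and $q>0$. Put $a=\pi^{-1}\arctan(p_{\rm F}/|c|)<\frac12$. As $\lambda$ grows from $0$ to $\infty$, the numbers $-\xi(\pm p_{\rm F})$ grow monotonically from $0$ to $\frac12\pm a$. There are three cases.

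- For $m=0$ one has $\Delta<\frac12+2a^2<1$. This singularity diverges for every impulse and every attractive coupling.
- For $m=1$ and $q>2p_{\rm F}$, the exponent $\Delta$ decreases monotonically with $q$ from $2$ to $\frac12+2a^2$. This Bragg singularity diverges above a unique threshold $q_*$. For $|c|\gg p_{\rm F}$ one finds $q_*\simeq2|c|\tan[\pi(1-1/\sqrt2)]$.
- In all remaining cases $\Delta>2$.

For $q>q_*$ the distribution therefore has exactly two divergent peaks, separated by $2p_{\rm F}$. A repulsive polaron never has more than one.

### 3.5 Several kicks and finite times

General protocols are described by the amplitude

$$
Z=\langle\psi_0|U_r\cdots U_1|\psi_0\rangle,\qquad U_j=\mathcal O_j\,e^{-it_j[H(P_0+q_j)-E_0]} . \tag{25}
$$

The times $t_j$ are real. The operator $\mathcal O_j$ multiplies each eigenstate of $H(P_0+q_j)$ by a bounded function $\mathcal O_j(\sigma,\lambda)$. Two choices are of particular interest.

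- *A train of $s$ kicks.* Let $q_1,\dots,q_s$ be the accumulated impulses and $t_1,\dots,t_{s-1}$ the waiting times. Take $r=2s-1$, $q_{2s-j}=q_j$, $t_{2s-j}=-t_j$, and $\mathcal O_j=1$ for $j\ne s$. Then $Z$ is the average of $\mathcal O_s$ over the final polaron distribution.
- *Motion at a finite time after one kick.* Take $r=2$, $t_1=-t_2=t$ and $\mathcal O_j=1$. The mean displacement $X(t)=\int_0^t\langle P_{\rm imp}\rangle\,dt'$ equals $-i\,\partial Z/\partial q_2$ at $q_1=q_2=q$.

Let $F_j$ and $\hat A_j$ be given by eqs. (11) and (12) with parameters $x_j,t_j,\theta_j,\lambda_j$, and put

$$
\hat M_j=F_j+\hat A_j,\qquad \beta_j(\lambda)=2x_j\lambda-t_j(\lambda^2-c^2)-2\theta_j . \tag{26}
$$

With the conventions $q_0=q_{r+1}=0$ and $\lambda_{r+1}=\lambda_0$, our second main result reads

$$
Z=\frac1{Q'_{\rm in}}\sum_{\sigma_1,\dots,\sigma_r}\int\prod_{j=1}^r\Big[\varepsilon_{\sigma_j}\mathcal O_j(\sigma_j,\lambda_j)\,e^{-iq_jx_j}\frac{d\lambda_j\,dx_j}{2\pi}\Big]\;\prod_{j=0}^r\frac{q_{j+1}-q_j}{\lambda_{j+1}-\lambda_j}\;\mathcal D, \tag{27}
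$$

$$
\mathcal D=\int_0^{2\pi}\prod_{j=1}^r\Big[\frac{d\theta_j}{2\pi}\,e^{i\sigma_j\beta_j(\lambda_j)-i\sigma_0\beta_j(\lambda_0)}\Big]\det\Big[1+n\big(F_1^{-1}\cdots F_r^{-1}\,\hat M_r\cdots\hat M_1-1\big)\Big]. \tag{28}
$$

Eq. (27) is an identity of distributions in $q_1,\dots,q_r$. One integrates first against a test function of the impulses, then over the $x_j$, and last over the $\lambda_j$. The last integral converges absolutely, and the poles at $\lambda_{j+1}=\lambda_j$ are only apparent. Eq. (13) is the case $r=1$, $t_1=0$.

Both applications above set some of the impulses equal. Appendix B.4 justifies this for Gibbs states and for eigenstates within an energy $O(1)$ of the ground state. For such states only the last impulse needs to be averaged over a narrow window. No relaxation between the kicks is assumed.

The same estimate covers continuous driving. A bounded force acting for a finite time is approximated by $s$ equally spaced kicks with an error $O(1/s)$ in the state, uniformly in $L$.

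## 4 Discussion and outlook

We have obtained the distribution of a kicked polaron in the McGuire model at any coupling and temperature, and extended it to trains of kicks. The determinant of ref. [10] is the overlap of two free-fermion evolutions that differ only in the energy of a resonant level. This explains its form and is the reason why it generalizes.

Two predictions seem suitable for experiments. The first is the Lorentzian broadening (18), whose width at low temperature is proportional to $Tq^2$. The second is the pair of divergent peaks of a strongly kicked attractive polaron. In a Gibbs state the initial momentum is itself random. Both effects are then best seen in the transfer $Q-Q_{\rm in}$, because the positions $q-2mp_{\rm F}$ do not depend on $Q_{\rm in}$.

Several questions remain open. A Riemann–Hilbert analysis could supply a remainder estimate for eq. (22). The long-time asymptotics of eq. (27) should determine how quantum flutter [3] decays after a kick. Finally, we have not addressed the fate of these results when integrability is broken.

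## A Bethe states and a resonant level

In the appendices, $C$ denotes constants independent of $L$.

### A.1 Auxiliary one-particle problem

Consider a chiral fermion on the ring coupled to a single level. Its states are pairs $(\varphi,a)\in L^2(0,L)\oplus\mathbb C$, and the level is $|d\rangle=(0,1)$. With $\gamma=\sqrt{2c}$, define

$$
h_\lambda(\varphi,a)=\Big(-i\varphi',\ \lambda a+\frac\gamma2\,[\varphi(0)+\varphi(L)]\Big),\qquad i[\varphi(0)-\varphi(L)]=\gamma a . \tag{A.1}
$$

Substitution shows that the eigenvalues of $h_\lambda$ are the roots of eq. (3), with eigenvectors $\big(e^{iky},\,i(1-e^{ikL})/\gamma\big)$. It also gives $\langle d|(\zeta-h_\lambda)^{-1}|d\rangle=1/f_\lambda(\zeta)$. Denoting the spectral projectors by $\pi_k$, we have

$$
\langle d|\pi_k|d\rangle=w_k,\qquad h_{\lambda'}-h_\lambda=(\lambda'-\lambda)\,|d\rangle\langle d| . \tag{A.2}
$$

For $c>0$ the operator $h_\lambda$ is self-adjoint, and we put $J=1$. For $c<0$ it is self-adjoint with respect to the indefinite metric $J=1-2|d\rangle\langle d|$. The two complex eigenvectors span a plane of signature $(1,1)$. On the $J$-orthogonal complement of this plane the metric is positive definite, and $h_\lambda$ is self-adjoint there with compact resolvent. The eigenvectors therefore form a basis for both signs of $c$.

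In particular, $\sum_kw_k=1$. Real roots have $\operatorname{sgn}w_k=\operatorname{sgn}c$. It follows that $P'_I=\sum_{k\in I}w_k=1-\sum_{k\notin I}w_k$ has the sign $\varepsilon_\sigma$ already at finite $L$.

### A.2 Two identities

Fill the orbitals $k\in I$ with $N+1$ fermions. Call the Slater determinant $\Phi_I$, and let $\Pi_I$ be the projector on $\Phi_I$ along the other Slater determinants. Let $d$ annihilate a fermion on the level, and put $n_d=d^\dagger d$. By the form of the eigenvectors, $d\,\Phi_I$ is proportional to the Bethe state (4).

If $I$ is invariant under complex conjugation, then $\Pi_I\propto|\Phi_I\rangle\langle\Phi_I|\mathcal J$. The many-body metric $\mathcal J$ equals $1$ for $c>0$ and $(-1)^{n_d}$ for $c<0$. Hence $d\,\Pi_Id^\dagger$ is a multiple of $|\psi_I\rangle\langle\psi_I|$. Its trace is ${\rm tr}(\Pi_In_d)=\sum_{k\in I}w_k$, so

$$
d\,\Pi_I\,d^\dagger=P_I'(\lambda)\;|\psi_I\rangle\langle\psi_I| . \tag{A.3}
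$$

The second quantization of $h_\lambda$ has the eigenvalue $P_I$ on $\Phi_I$. By eq. (A.2), it changes by $(\lambda'-\lambda)n_d$ when $\lambda$ is replaced by $\lambda'$. For a root set $I'$ with rapidity $\lambda'\ne\lambda$ this gives

$$
\Pi_{I'}\,n_d\,\Pi_I=\frac{P_{I'}-P_I}{\lambda'-\lambda}\;\Pi_{I'}\Pi_I . \tag{A.4}
$$

### A.3 A uniform bound

For a function $F$ with $|F|\le1$ on the roots, let

$$
B=\sum_I\Pi_I\prod_{k\in I}F(k), \tag{A.5}
$$

where the sum is over all sets of $N+1$ roots. This is the $(N+1)$-st exterior power of $F(h_\lambda)$. We claim that $\|B\|\le C$, uniformly in $N$, $\lambda$ and $F$.

For $c>0$ this is immediate. For $c<0$, normalize the eigenvectors $v_k$ so that $\langle v_k|J|v_{k'}\rangle=\delta_{\bar kk'}$ and $|\langle d|v_k\rangle|^2=|w_k|$. Let $Y$ be the matrix with columns $v_k$. Then $Y^\dagger JY=\Sigma$ is the permutation that exchanges the two complex roots, and

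$$
Y^\dagger Y=\Sigma+2Y^\dagger|d\rangle\langle d|Y\le1+2Y^\dagger|d\rangle\langle d|Y .
$$

The last term has rank one. Its norm is $2\sum_k|w_k|$, which tends to $6$ uniformly in $\lambda$. Thus at most one singular value of $Y$ exceeds one, and that value is bounded. The same holds for $Y^{-1}=\Sigma Y^\dagger J$. All exterior powers of $Y$ and $Y^{-1}$ are therefore uniformly bounded. Since $F(h_\lambda)=Y\,{\rm diag}(F)\,Y^{-1}$, the claim follows.

Taking for $F$ the indicator function of $I$ shows that $\|\Pi_I\|\le C$ as well.

## B Determinant formulas: derivation

### B.1 From sums over eigenstates to integrals over rapidities

Insert a complete set of eigenstates at each $U_j$ in eq. (25). By eq. (A.3),

$$
\langle\psi_0|\psi_{I_r}\rangle\cdots\langle\psi_{I_1}|\psi_0\rangle=\frac{{\rm tr}\,(\Pi_{I_0}n_d\Pi_{I_r}n_d\cdots\Pi_{I_1}n_d)}{\prod_{j=0}^rP'_{I_j}} . \tag{B.1}
$$

Integrate against a smooth compactly supported function $\Theta(q_1,\dots,q_r)$. On each branch $I_j$, change the variable from $q_j=P_{I_j}(\lambda_j)-P_0$ to $\lambda_j$. This trade of momentum conservation for a rapidity integral follows refs. [6,10]. The Jacobians cancel the denominators up to their signs:

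$$
\int\Theta Z\,d^rq=\frac1{P'_{I_0}}\sum_{\sigma_1,\dots,\sigma_r}\int\prod_{j=1}^r\big[\varepsilon_{\sigma_j}\mathcal O_j\,d\lambda_j\big]\;\mathcal R_L, \tag{B.2}
$$

$$
\mathcal R_L=\sum_{I_1,\dots,I_r}\Theta(q)\,e^{-i\sum_jt_j(E_{I_j}-E_0)}\;{\rm tr}\,(\Pi_{I_0}n_d\Pi_{I_r}\cdots\Pi_{I_1}n_d). \tag{B.3}
$$

Here $I_j$ runs over the root sets of $f_{\lambda_j}$ with $2\sigma_j$ complex roots.

Let $B_j$ be the operator (A.5) built from $F_j$ and $\lambda_j$. Then

$$
\sum_{I_j}\Pi_{I_j}\,e^{ix_jP_{I_j}-it_jE_{I_j}}=\int_0^{2\pi}\frac{d\theta_j}{2\pi}\,e^{i\sigma_j\beta_j(\lambda_j)}\,B_j . \tag{B.4}
$$

At finite $L$, the quantities $2\lambda$ and $\lambda^2-c^2$ in $\beta_j$ stand for the exact momentum and energy of the complex pair.

Write $\Theta$ as a Fourier integral. By eq. (B.4), $\mathcal R_L$ becomes an absolutely convergent superposition of traces of products of $\Pi_{I_0}$, $n_d$ and the $B_j$. It is therefore bounded, by Appendix A.3.

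By eq. (A.4), any of the factors $n_d$ may first be replaced by $(q_{j+1}-q_j)/(\lambda_{j+1}-\lambda_j)$, with the numerator absorbed into $\Theta$. Doing so whenever $|\lambda_{j+1}-\lambda_j|>1$ gives

$$
|\mathcal R_L|\le C\prod_{j=0}^r\frac1{1+|\lambda_{j+1}-\lambda_j|}. \tag{B.5}
$$

Each factor belongs to $L^{(r+1)/r}(\mathbb R)$. By Young's inequality the product is integrable over $\lambda_1,\dots,\lambda_r$.

The bound (B.5) also holds if the sums are restricted to finitely many roots, since this only multiplies $F_j$ by an indicator function. Removing the restriction by dominated convergence justifies the interchange of sums and integrals in eq. (B.2). The same bound allows us to take $L\to\infty$ at fixed rapidities.

### B.2 Summation to a determinant

Now replace all the factors $n_d$ by means of eq. (A.4). This produces the product of ratios in eq. (27). What remains is ${\rm tr}(\Pi_{I_0}B_r\cdots B_1)$. This trace is the principal minor, on the set $I_0$, of the matrix of $F_r(h_{\lambda_r})\cdots F_1(h_{\lambda_1})$ in the eigenbasis of $h_{\lambda_0}$.

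Let $k,k'$ be roots of $f_{\lambda_0}$ and let $p$ be a root of $f_\lambda$. Eq. (A.2) implies

$$
\pi_k\pi_p=\frac{u\,\pi_k|d\rangle\langle d|\pi_p}{p-k},\qquad \pi_p\pi_{k'}=\frac{u\,\pi_p|d\rangle\langle d|\pi_{k'}}{p-k'} . \tag{B.6}
$$

The first relation gives $\pi_kF(h_\lambda)=F(k)\pi_k+u\sum_pF[k,p]\,\pi_k|d\rangle\langle d|\pi_p$. Multiply by $\pi_{k'}$, write $F[k,p]=F[k,k']+(p-k')F[k,k',p]$, and use the second relation. This is the Daleckii–Krein expansion for a rank-one perturbation. In the basis $\pi_k|d\rangle$, the matrix of $F(h_\lambda)$ is

$$
F(k)\,\delta_{kk'}+A_L(k,k')\,w_{k'},\qquad A_L(k,k')=uF[k,k']+u^2\sum_pw_pF[k,k',p]. \tag{B.7}
$$

Factor $\prod_jF_j(k)$ out of each row of the minor. Since

$$
\prod_{k\in I_0}F_j(k)=e^{ix_jP_0-it_jE_0-i\sigma_0\beta_j(\lambda_0)},
$$

we obtain eqs. (27) and (28) at finite $L$, with sums over roots in place of integrals over $\nu$.

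### B.3 Thermodynamic limit

Fix $x_j$, $t_j$ and $\lambda_j$. For real roots $w_p=(2\pi/L)\rho_\lambda(p)[1+O(1/L)]$, and for complex roots $w_p\to1$. The total absolute weight of the roots within a bounded distance of $k$ is therefore at most $C/(1+|k|^2)$.

We claim that

$$
|A_L(k,k')|\le C\big(1+|k'|\,\mathbb 1_{|k-k'|<1}\big). \tag{B.8}
$$

The first divided difference obeys this bound, and hence $\sum_p|w_pF[k,p]|\le C$. This proves eq. (B.8) when $|k-k'|$ is bounded away from zero. For nearby $k$ and $k'$, split the sum over $p$ into two parts. Roots close to $k$ have $|F[k,k',p]|\le C(1+|k|^2)$, which is compensated by their total weight. For the other roots use $F[k,k',p]=(F[k,k']-F[k',p])/(k-p)$.

The bound (B.8) is preserved under composition of kernels with the weights $|w_k|$. The kernel in eq. (28) is therefore bounded by $C(1+|k'|)$. It converges locally uniformly, because it consists of Riemann sums with uniformly small tails. Moreover,

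$$
\sum_{k\in I_0}|w_k|(1+|k|^2)\le C(1+N/L).
$$

Each term of the Fredholm series thus converges. By Hadamard's inequality, the term of order $l$ is at most $C^ll^{l/2}/l!$, so the determinant converges too.

By Appendix A.3 the determinant is bounded uniformly in $x_j$ and $\theta_j$. Together with eq. (B.5), dominated convergence proves eq. (27). Eq. (13) follows because the weights ${\rm tr}(\Pi_{I_0}\Pi_I)$ are real, so that $D_\sigma(-x)=\overline{D_\sigma(x)}$.

### B.4 Coinciding impulses

We first show that at any stage of a train of kicks

$$
\tfrac14\langle P_{\rm imp}^2\rangle\le\mathcal W+C, \tag{B.9}
$$

where $\mathcal W$ is the mean work done so far.

Every $N$-particle level of $H_s$ lies at most $C$ below the corresponding free level. For $c>0$ this is obvious. For $c<0$ the odd orbitals are unchanged, and the even ones obey $\tan(kL/2)=2c/k$. Each even level moves down by at most $8|c|/L$, except for the lowest, whose energy stays bounded. A free trial state shows that the ground energy of $H$ is at most $C$ above that of the free gas. For initial states within $O(1)$ of the ground state, eq. (B.9) now follows from eq. (2).

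For a Gibbs state, let $\mathcal F$ be its free energy. Let $\mathcal F'$ be the free energy of $\frac14P_{\rm imp}^2+H_s$ at the current accumulated impulse $q$, summed over $P_0\in2\pi\mathbb Z/L$. Entropy is conserved, so the Gibbs variational principle gives $\frac14\langle P^2_{\rm imp}\rangle\le\mathcal W+\mathcal F-\mathcal F'$. The Peierls–Bogoliubov and Golden–Thompson inequalities give, respectively,

$$
\mathcal F\le\mathcal F_{\rm free}+\frac{2cN}L-T\ln\sum_pe^{-p^2/2T},\qquad
\mathcal F'\ge\mathcal F_{\rm free}-C-T\ln\sum_pe^{-(p+q)^2/4T}.
$$

Here $p\in2\pi\mathbb Z/L$, and $\mathcal F_{\rm free}$ refers to the free gas. The ratio of the two sums is bounded, which proves eq. (B.9).

A kick $\delta q$ changes $\mathcal W$ by $\delta q\,\langle P_{\rm imp}\rangle+\delta q^2/2$. Induction then yields $\langle P_{\rm imp}^2\rangle^{1/2}\le C+2\sum|\delta q|$.

Since $\partial H/\partial P=P_{\rm imp}$, Duhamel's formula bounds the distance between the states produced by two impulse histories of bounded variation by $C\int|q(t)-\tilde q(t)|\,dt$. For a Gibbs state the distance is understood in the mean square. This gives the estimate for continuous driving in Section 3.5.

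It also makes $Z$ Lipschitz, uniformly in $L$, in every $q_j$ with $j\ne s$. In these variables, convergence as a distribution is therefore pointwise convergence.

For the displacement, the vector $\chi_q=e^{-itH(P_0+q)}\psi_0$ is uniformly Lipschitz in $q$, and $\langle\partial_q\chi_q|\chi_q\rangle=iX$. Hence

$$
Z(q,q+\delta)=1+i\int_q^{q+\delta}X\,dq'+O(\delta^2)
$$

uniformly in $L$. The limit of $Z$ thus determines the limit of $X$ averaged over a window of impulses.

## C Estimates of the Fredholm determinant

### C.1 Exponential decay

By eq. (15), the kernel of $F^{-1}\hat A$ at real arguments is

$$
2\pi i\,u\,g(k)\,\mathsf P_x(k,k')+u\,g[k,k']\,e^{ix(k'-k)}-u^2e^{-ixk}\,\tilde e[k,k'],
$$

where $\mathsf P_x(k,k')=\int_0^xe^{-iy(k-k')}\,dy/2\pi$ is the kernel of an orthogonal projector on $L^2(\mathbb R)$.

The last two terms have bounded rank. So do the rows and columns of the complex roots, which are read off from eq. (12). All these kernels are $O(|u|)$, uniformly in $x\ge0$ and $\theta$, for bounded $u$. The measure $n|\nu_{\lambda_0}|$ is finite, and $g$ is bounded above and below in modulus. After a bounded similarity transformation we therefore have

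$$
\hat K=\hat K_s+\hat R,\qquad \hat K_s=\tau^{1/2}\,\mathsf P_x\,\tau^{1/2},\qquad \|\hat R\|_1\le C|u|, \tag{C.1}
$$

$$
\tau=2\pi i\,u\,g\,n\,\rho_{\lambda_0}=\frac{2icu\,n}{(k-\lambda-ic)(k-\lambda_0+ic)}=n\,(e^{2\pi i\xi}-1). \tag{C.2}
$$

We have $\mathsf P_x(k,k)=\int|\mathsf P_x(k,k')|^2dk'=x/2\pi$. Together with $2|\tau(k)\tau(k')|\le|\tau(k)|^2+|\tau(k')|^2$, this gives

$$
{\rm tr}\,\hat K_s=\frac x{2\pi}\int\tau\,dk,\qquad \|\hat K_s\|_2^2\le\frac x{2\pi}\int|\tau|^2dk,\qquad \|\hat K_s\|\le\sup|\tau| . \tag{C.3}
$$

Carleman's inequality [14] states that $|\det(1+\hat K)|^2\le\exp(2\,{\rm Re}\,{\rm tr}\,\hat K+\|\hat K\|_2^2)$ for trace class $\hat K$. The operator $\hat R$ changes this exponent by a bounded amount, so

$$
|\det(1+\hat K)|\le C\exp\Big[\frac x{4\pi}\int\big(|1+\tau|^2-1\big)\,dk\Big]. \tag{C.4}
$$

For real $\lambda$ one has $|1+\tau|^2-1=-4n(1-n)\sin^2(\pi\xi)$. This proves eq. (17).

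The kernel is analytic in $\lambda$ for $|{\rm Im}\,\lambda|<|c|/2$, and eqs. (C.1)–(C.4) remain valid there. The integral in eq. (C.4) is continuous in $\lambda$. If $\ell$ is finite, the $x$ integral in eq. (13) therefore converges uniformly in a complex neighbourhood of $(\lambda,q)$. This proves analyticity.

### C.2 Weak kick

Put $\sigma=\sigma_0$, $Q=Q_{\rm in}+q+q^2z$ and $x=y/q^2$. Then $u=q/Q'_{\rm in}+O(q^2)$. At fixed $y$, eqs. (C.1) and (C.3) give $\|\hat K\|=O(q)$ and $\|\hat K\|_2=O(1)$. Hence

$$
\ln\det(1+\hat K)={\rm tr}\,\hat K_s-\tfrac12{\rm tr}\,\hat K_s^2+O(q).
$$

The function $(2\pi/x)|\mathsf P_x|^2$ is the Fejér kernel, and $\tau/u$ converges in $L^2$. It follows that ${\rm tr}\,\hat K_s^2=(x/2\pi)\int\tau^2dk+o(1)$. Next,

$$
\tau-\tfrac12\tau^2=2\pi i\,n\,\xi-2\pi^2n(1-n)\,\xi^2+O(\xi^3),\qquad \xi=u\,\rho_{\lambda_0}[1+O(u)].
$$

Since $2\sigma_0u+\int n\xi\,dk=Q-Q_{\rm in}$, we obtain $e^{-iqx}D_{\sigma_0}(x)\to e^{izy-by}$.

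Eq. (17) supplies the integrable majorant $Ce^{-by/2}$, because $1/\ell=bq^2[1+o(1)]$. Integrating over $y$ in eq. (13) gives eq. (18).

## D Asymptotic analysis of the singularities

### D.1 Overlap of two Fermi seas

By eq. (B.6), the weight $W={\rm tr}(\Pi_{I_0}\Pi_I)$ of a root set in $D_\sigma(x)$ is

$$
W=\prod_{k\in I_0}(uw_k)\prod_{p\in I}(uw_p)\;\frac{\prod_{\{p,p'\}}(p-p')^2\prod_{\{k,k'\}}(k-k')^2}{\prod_{p,k}(p-k)^2}, \tag{D.1}
$$

where braces denote unordered pairs and we have used the Cauchy determinant.

Let the real roots of both sets be consecutive. The edges of the final sea are displaced by $m\pm(\sigma_0-\sigma)$ levels, because both sets contain $N+1$ roots in total. The momentum difference tends to $Q-Q_{\rm in}+2mp_{\rm F}$. The difference of the counting measures of the real roots tends to

$$
\eta=\xi_+\delta_{p_{\rm F}}-\xi_-\delta_{-p_{\rm F}}-\xi'(k)\,\mathbb 1_{|k|<p_{\rm F}}\,dk . \tag{D.2}
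$$

Below, $V_\lambda(k)=\ln[(k-\lambda)^2+c^2]$, and $G$ is the Barnes function. A prime on a double integral omits the products of point masses located at the same point. We evaluate eq. (D.1) in three steps.

*Step 1: $\sigma=\sigma_0=m=0$.* Label the old and new roots by a common index $j$. The residues of $f_\lambda/f_{\lambda_0}=\prod_j(\zeta-p_j)/(\zeta-k_j)$ and of its inverse are $-uw_{k_j}$ and $uw_{p_j}$. Substituting them into eq. (D.1) gives the product formula known for rank-one perturbations [15]:

$$
W=\prod_{i\in I,\ j\notin I}\Big[1-\frac{(p_i-k_i)(p_j-k_j)}{(k_i-k_j)(p_i-p_j)}\Big]. \tag{D.3}
$$

For real roots the fraction equals $\xi(k_i)\xi(k_j)/(i-j)^2$, with relative error $O(1/L)$. The nonlinear terms of the logarithm survive only at the Fermi points, where $|i-j|=l$ occurs $l$ times. They give

$$
\prod_{l\ge1}\Big(1-\frac{\xi_\pm^2}{l^2}\Big)^le^{\xi_\pm^2/l}=e^{(1+\gamma_{\rm E})\xi_\pm^2}\,G(1+\xi_\pm)\,G(1-\xi_\pm), \tag{D.4}
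$$

where $\gamma_{\rm E}$ is Euler's constant.

In the linear term, split the sum at a small distance $|k_i-k_j|=\epsilon$. The inner part gives $\Delta[\ln(\epsilon L/2\pi)+\gamma_{\rm E}]$. The outer part is an integral. After integration by parts in both variables it equals

$$
\Delta(1-\ln\epsilon)+\iint{}'\ln|k-k'|\,d\eta(k)\,d\bar\eta(k'),\qquad \bar\eta=\nu_\lambda-\nu_{\lambda_0}-\eta .
$$

Here we used $-\xi'=\rho_\lambda-\rho_{\lambda_0}$. For $c<0$, the complex point masses of $\bar\eta$ account for the factors of eq. (D.3) in which $j$ is a complex root.

For both signs of $c$ one has $\int\ln|k-k'|\,\nu_\lambda(dk')=V_\lambda(k)/2$. Therefore

$$
|W|\simeq\Big(\frac{2\pi}L\Big)^{\Delta}\prod_\pm|G(1+\xi_\pm)G(1-\xi_\pm)|\;\exp\Big[\iint{}'\ln|k-k'|\,d\eta\,d\eta-\frac12\int(V_\lambda-V_{\lambda_0})\,d\eta\Big]. \tag{D.5}
$$

*Step 2: moving the edges.* Add one real root to $I$ at $p_{\rm F}$. The product (D.1) still makes sense when the two sets have different sizes. By eq. (C.2), $|\sin\pi\xi|=|cu|\,e^{-(V_\lambda+V_{\lambda_0})/2}$. The modulus of the product is thus multiplied by

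$$
\Big[\frac{2\pi}L\,\frac{|\sin\pi\xi_+|}{\pi}\,e^{-[V_\lambda(p_{\rm F})-V_{\lambda_0}(p_{\rm F})]/2}\Big]\times\Big[\Big(\frac{2\pi}L\Big)^{2\xi_+}\Gamma_{\rm E}(1+\xi_+)^2\,e^{2\int'\ln|p_{\rm F}-k|\,d\eta}\Big]. \tag{D.6}
$$

The first bracket is $|uw_p|$. The second comes from the Cauchy factors, through $\prod_{l=1}^Ml/(l+\xi_+)\simeq\Gamma_{\rm E}(1+\xi_+)M^{-\xi_+}$.

By the reflection formula and $G(z+1)=\Gamma_{\rm E}(z)G(z)$, eq. (D.6) is exactly the change of eq. (D.5) under $\xi_+\to\xi_++1$. The left edge is treated in the same way. So eq. (D.5) gives the contribution of the real roots for arbitrary displacements of the two edges.

*Step 3: complex roots.* Each occupied pair contributes $4c^2u^2$ to $|W|$. Its Cauchy factors with the real roots give $e^{2\int V_\lambda d\eta}$ for a final pair and $e^{-2\int V_{\lambda_0}d\eta}$ for an initial pair. If both pairs are present, their mutual factor is $[u^2(u^2+4c^2)]^{-2}$. Altogether $|W|\simeq(2\pi/L)^\Delta\mathcal A$, with

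$$
\begin{aligned}
\mathcal A={}&\frac{(4c^2u^2)^{\sigma+\sigma_0}}{[u^2(u^2+4c^2)]^{2\sigma\sigma_0}}\;\prod_\pm|G(1+\xi_\pm)G(1-\xi_\pm)|\\
&\times\exp\Big\{\iint{}'\ln|k-k'|\,d\eta\,d\eta+\int\Big[\big(2\sigma-\tfrac12\big)V_\lambda-\big(2\sigma_0-\tfrac12\big)V_{\lambda_0}\Big]d\eta\Big\}.
\end{aligned} \tag{D.7}
$$

The sign of $W$ is $\varepsilon_\sigma\varepsilon_{\sigma_0}$, by eqs. (A.4) and (B.1).

### D.2 Soft modes and the line shape

For large $x$ and small $T$, soft mode resummation [16,17] retains the particle–hole excitations near the two Fermi points, in both the initial and the final state. We use it in the form given in ref. [17]. Such excitations multiply a weight of Cauchy type, at each edge, by the squared matrix element of the free-boson vertex operator

$$
\exp\Big(\xi_\pm\sum_{l\ge1}\frac{a_l^\dagger}{\sqrt l}\Big)\exp\Big(-\xi_\pm\sum_{l\ge1}\frac{a_l}{\sqrt l}\Big).
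$$

The mode $a_l$ has momentum $\pm k_l$ and energy $p_{\rm F}k_l$, where $k_l=2\pi l/L$.

Sum over the final excitations and average over the initial ones with the Gibbs weight. Each edge gives the Gaussian average

$$
\exp\Big\{\xi_\pm^2\sum_{l\ge1}\frac1l\Big[e^{\pm ik_lx}-\frac{2-2\cos k_lx}{e^{p_{\rm F}k_l/T}-1}\Big]\Big\}\simeq\Big(\mp\frac{2\pi i}{L}\,\frac{\sinh\kappa x}{\kappa}\Big)^{-\xi_\pm^2}. \tag{D.8}
$$

The powers of $L$ cancel against those in $W$, and

$$
D_\sigma(x)\simeq\varepsilon_\sigma\varepsilon_{\sigma_0}\sum_m\mathcal A\;e^{ix(Q-Q_{\rm in}+2mp_{\rm F})}\;e^{i\pi(\xi_+^2-\xi_-^2)/2}\Big(\frac\kappa{\sinh\kappa x}\Big)^{\Delta}. \tag{D.9}
$$

Here $\mathcal A$, $\xi_\pm$ and $\Delta$ depend on $m$, and only the leading term of each harmonic is shown.

Eq. (D.9) can be compared with a rigorous result. For $c>0$ and $T=0$, dropping the exponentially small $\tilde e$ turns $\hat K$ into the generalized sine kernel of ref. [18]. The functions $\nu$ and $g$ of that paper become $-\xi$ and $\ln g$. The terms $m=0,\pm1$ of eq. (D.9) coincide, in amplitude and phase, with the asymptotics proved there for small $\xi$.

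Near $Q=Q^{(m)}$ only one term of eq. (D.9) contributes to the singular part of eq. (13). For $\Delta<1$ its Fourier integral is

$$
\int_0^\infty e^{izx}\Big(\frac\kappa{\sinh\kappa x}\Big)^\Delta dx=(2\kappa)^{\Delta-1}\,\frac{\Gamma_{\rm E}(1-\Delta)\,\Gamma_{\rm E}\big(\frac\Delta2-\frac{iz}{2\kappa}\big)}{\Gamma_{\rm E}\big(1-\frac\Delta2-\frac{iz}{2\kappa}\big)} .
$$

Multiplying by the phase in eq. (D.9), applying the reflection formula and taking the real part gives eqs. (22) and (23). Stirling's formula gives eq. (24). For non-integer $\Delta>1$, the same expression is the non-analytic part of the Fourier transform of the tail $x^{-\Delta}$.
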